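\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\Fix}{\mathrm{Fix}}
\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}

\begin{document}
\begin{center}
{\bf \LARGE Which symmetric periodic orbits are forced by covering relations}

\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the topological transversality theorem of Wilczak and Zgliczy\'nski
to relations which satisfy only boundary conditions, with compact sets in
place of disks. For maps reversed by an involution we obtain necessary and
sufficient conditions for a graph of covering relations to force a symmetric
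orbit with a given itinerary, and to force infinitely many symmetric periodic
orbits. Nothing is assumed about the fixed sets of the involutions. For $C^1$
maps one relation of degree at least two from a symmetric h-set to itself
gives infinitely many symmetric periodic orbits; for Lipschitz maps it does
not.
\end{abstract}

\section{Introduction}

Our aim is to decide exactly which symmetric orbits of a reversible map can be
deduced from a finite list of covering relations, and which lists yield
infinitely many symmetric periodic orbits. We begin with the terminology.

\begin{definition}
A \emph{reversing involution} for a homeomorphism $P$ is a continuous map $S$
with $S^2=\mathrm{Id}$ and $SPS=P^{-1}$. An orbit $(x_j)_{j\in\Z}$,
$x_{j+1}=Px_j$, is \emph{symmetric about} $t\in\Z$ if $Sx_j=x_{t-j}$ for all
$j$. It is \emph{symmetric} if this holds for some $t$, that is, if $S$ maps
it onto itself.
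\end{definition}

The maps $SP$ and $PS$ are reversing involutions too. An orbit is symmetric
about $2i$ iff $x_i\in\Fix(S)$. It is symmetric about $2i+1$ iff
$x_i\in\Fix(SP)$, or equivalently $x_{i+1}\in\Fix(PS)$. An orbit symmetric
about $t$ and $t'>t$ has period $t'-t$. The classical way to find symmetric
periodic orbits is therefore to join two fixed sets by an orbit segment
\cite{DV,D}.

Wilczak and Zgliczy\'nski \cite{WZ}, extending the planar argument of
\cite{W}, made this into a finite test. They use h-sets, which are cubes with
marked exit and entry faces, and the covering relations of \cite{ZG}. Their
main result \cite[Theorem 3]{WZ} says that along a chain of coverings and
backcoverings some orbit runs from any horizontal disk in the first h-set to
any vertical disk in the last one. If both disks lie in $\Fix(S)$, this orbit
is symmetric and periodic. The disks have to be found first, although the
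fixed set of an involution such as $SP$ is often not known explicitly and need
not be a manifold \cite{Bi}. The size of the degrees of the coverings plays no
role in that theorem.

We go further in four steps.
\begin{enumerate}
\item Theorem~\ref{thm:trans} replaces coverings by \emph{links}. These are
implicit relations between h-sets of any dimensions, subject only to boundary
conditions. It replaces the disks by compact sets subject to a cohomological
condition, which cannot be weakened (Proposition~\ref{prop:sharp}).
\item Theorem~\ref{thm:mirror} removes the hypothesis on the fixed sets. If an
involution links the transpose of an h-set to the h-set with odd degree, then
its fixed set can serve as an end of every chain of nonzero degree.
\item Theorem~\ref{thm:which} characterizes the itineraries for which a
symmetric orbit is forced, and those for which its principal period, odd or
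even, is forced as well.
\item Theorem~\ref{thm:count} characterizes the graphs which force infinitely
many symmetric periodic orbits, both for homeomorphisms and for $C^1$
diffeomorphisms. The two answers differ.
\end{enumerate}
In the case where the two answers differ we prove only about linear growth of
the number of orbits. Whether the growth is exponential remains open
(Remark~\ref{rem:open}).

Several ideas come from earlier work. Writing a chain as one equation on a
product of h-sets is taken from \cite{ZG,WZ}. Boundary conditions combined
with homology or degree appear in \cite{E,Po}, and chains in which the exit
dimension drops are treated in \cite{DSZ}. Lemma~\ref{lem:smith} is a form of
a known principle: modulo two, a cycle meets its image under an involution as
often as it meets the fixed set (\cite{A}, \cite[Ch.~VII]{Br}). Kang \cite{K}
uses the parity of indices for planar reversible maps.
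Lemma~\ref{lem:local} adapts the argument of Shub and Sullivan \cite{SS}.
Dujardin and Favre \cite[Section 7]{DF} use bounded multiplicities in the same
way for reversible polynomial automorphisms of $\mathbb{C}^2$, and Fiedler and
Heinze \cite{FH} develop an index for symmetric periodic orbits of flows. For
periodic points without symmetry a linear lower bound is proved in \cite{BB}.

Section~\ref{sec:tools} introduces links, and Section~\ref{sec:trans} proves
the transversality theorem. Sections~\ref{sec:rev} and \ref{sec:count} deal
with reversible maps. In Section~\ref{sec:ex} we return to the
four-dimensional map of \cite{WZ} and obtain stronger conclusions without a
computer.

\section{Topological tools: h-sets and links}\label{sec:tools}

\subsection{h-sets}

\textbf{Notation:} $D^u$ is the closed unit ball of a norm in $\R^u$, and
$H_c^*$ is \v{C}ech cohomology with compact supports. Coefficients are
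integers unless stated otherwise.

\begin{definition}\cite{ZG}
An \emph{h-set} is a compact set $N\subset\R^{u+s}$ together with a
homeomorphism $(p,q):\R^{u+s}\to\R^u\times\R^s$ taking $N$ onto
$D^u\times D^s$. We write $u(N)=u$ and $s(N)=s$. The \emph{exit} and
\emph{entry faces} are $N^-=N\cap\{|p|=1\}$ and $N^+=N\cap\{|q|=1\}$. The
h-set $N^T$ is obtained by exchanging $p$ and $q$.
\end{definition}

We identify a point of $N$ with its coordinates $(p,q)$. The disks
$D^u\times\{0\}$ and $\{0\}\times D^s$ are the \emph{horizontal} and
\emph{vertical cores} of $N$.

\subsection{Links}

\begin{definition}
A \emph{link} from $N$ to $M$ is a continuous map
$\Phi:N\times M\to\R^{u(N)+s(M)}$ such that every zero $(x,y)$ of $\Phi$
satisfies
\begin{equation}\label{eq:link}
x\in N^-\ \Rightarrow\ y\in M^-,\qquad y\in M^+\ \Rightarrow\ x\in N^+ .
\end{equation}
It is \emph{strict} if no zero has $x\in N^-$ or $y\in M^+$. Its \emph{degree}
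is the Brouwer degree at $0$ of the \emph{reduced map}
\[
A(p,q')=\Phi\big((p,0),(0,q')\big),\qquad (p,q')\in D^{u(N)}\times D^{s(M)} .
\]
A map $f$ \emph{links} $N$ to $M$ if $\Phi(x,y)=y-f(x)$ is a link.
\end{definition}

Condition (\ref{eq:link}) says that $\Phi$ has no zeros on
\[
E=N^-\times(M\setminus M^-)\ \cup\ (N\setminus N^+)\times M^+ .
\]
The contraction $((p,q),(p',q'))\mapsto((p,tq),(tp',q'))$ deforms the pair
$(N\times M,E)$ onto the domain of $A$ and its boundary sphere. Hence the
degree is defined, and up to sign it depends only on $\Phi$, the two sets and
their faces. For a map $f$ it is, up to sign, the intersection number of the
image of the horizontal core of $N$ with the vertical core of $M$. This number
may be computed in any coordinates. We record four facts.

\begin{description}
\item[(L1)] \emph{A covering or backcovering of degree $w$ is a strict link of
degree $\pm w$.} By definition \cite{ZG}, $N$ $f$-covers $M$ if $f$ is
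homotopic, through maps with $f(N^-)\cap M=\emptyset=f(N)\cap M^+$, to
$(p,q)\mapsto(A_0(p),0)$, where $A_0$ has degree $w$. This is a homotopy of
strict links, ending with the reduced map $(-A_0(p),q')$. A backcovering is a
covering of $N^T$ by $M^T$ under $g=f^{-1}$, and the same argument applies to
$\Phi=x-g(y)$.

\item[(L2)] \emph{Let $N,M\subset\R^n$ have the same $u\ge2$ and $s\ge1$. If
$f$ strictly links $N$ to $M$ with nonzero degree, then $N$ $f$-covers $M$.}
Up to homotopy, $\R^n\setminus M^+$ is the simply connected space
$\R^n\setminus M$ with one $u$-cell attached. By the relative Hurewicz
theorem, maps $(N,N^-)\to(\R^n\setminus M^+,\R^n\setminus M)$ are classified
by their degree. So the counterexamples below consist of covering relations in
the usual sense. For $u=1$ strict links are more general: a strip passing
through $M$ twice in the same direction has degree $\pm2$.

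\item[(L3)] \emph{A homeomorphism taking $N,N^-,N^+$ onto $M,M^-,M^+$ links
$N$ to $M$ with degree $\pm1$. Composing a linking map with such
homeomorphisms gives a linking map of the same degree up to sign.} This
follows by transporting the coordinates.

\item[(L4)] \emph{Relabelling exit directions as entry directions, as in
\cite{DSZ}, is a link of degree $\pm1$.} Use the maximum norm, write
$p=(p',p'')$, where $p''$ is to be relabelled, and take
$\Phi(x,y)=(y-x,\,p''(x))$. The reduced map is a linear isomorphism.
\end{description}

We shall use the \emph{elimination rule}: the system $y=h(x)$, $G(x,y)=0$ has,
up to sign, the same degree as the equation $G(x,h(x))=0$. The next lemma
describes the boxes familiar from the anti-integrable limit \cite{AA}.

\begin{lemma}\label{lem:box}
Let $P(x,y)=(\phi(x)-y,x)$ with $\phi:\R^u\to\R^u$ continuous. For compact
convex bodies $B_a,B_b,B_c\subset\R^u$ let $N_{ab}=B_a\times B_b$, with exit
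face $\partial B_a\times B_b$ and entry face $B_a\times\partial B_b$. If
$\phi(\partial B_a)\cap(B_b+B_c)=\emptyset$, then $P$ strictly links $N_{ab}$
to $N_{ca}$ with degree $\pm\deg(\phi,B_a,z)$, where $z\in B_b+B_c$.
\end{lemma}
\textbf{Proof:} If $(x,y)\in N_{ab}$ and $P(x,y)\in N_{ca}$, then
$\phi(x)\in B_b+B_c$, so $x\notin\partial B_a$. Thus $(x,y)\notin N_{ab}^-$
and $P(x,y)\notin N_{ca}^+$. The reduced map is
$(x,y')\mapsto(z_b+z_c-\phi(x),\,y'-x)$, where $z_b,z_c$ are the centres of
$B_b,B_c$. Now eliminate $y'$. \qed

\subsection{Horizontal and vertical classes}

Let $U$ be locally compact and let $g:U\to\R^m$ be continuous with compact
zero set. We write $[g]\in H^m_c(U)$ for the pull-back of the generator of
$H^m(\R^m,\R^m\setminus\{0\})$. This class vanishes if $g$ has no zeros, and
it is invariant under homotopies with compact zero set. It is natural under
proper maps and under extension by zero from open subsets, and
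$[g\times g']=[g]\times[g']$. On an oriented $m$-manifold it evaluates to the
Brouwer degree.

\begin{definition}
Let $X,Y$ be compact metric spaces, and let $a:X\to N$ and $b:Y\to M$ be
continuous. Put $X^\circ=X\setminus a^{-1}(N^-)$ and
$Y^\circ=Y\setminus b^{-1}(M^+)$. The \emph{horizontal class} of $a$ and the
\emph{vertical class} of $b$ are
\[
\theta^u(a)=[p\circ a]\in H_c^{u(N)}(X^\circ),\qquad
\theta^s(b)=[q\circ b]\in H_c^{s(M)}(Y^\circ).
\]
For inclusions we write $\theta^u(X)$ and $\theta^s(Y)$.
\end{definition}

\section{The topological transversality theorem}\label{sec:trans}

\begin{theorem}\label{thm:trans}
Let $k\ge1$ and let $N_0,\dots,N_k$ be h-sets of arbitrary dimensions. For
$i=1,\dots,k$ let $\Phi_i$ be a link from $N_{i-1}$ to $N_i$ of degree $w_i$,
and put $w=w_1\cdots w_k$. Let $a:X\to N_0$ and $b:Y\to N_k$ satisfy
\begin{equation}\label{eq:hyp}
w\cdot\theta^u(a)\times\theta^s(b)\ne0\quad\text{in }H_c^*(X^\circ\times Y^\circ).
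\end{equation}
Then there are points $x_i\in N_i$ with $x_0\in a(X)$, $x_k\in b(Y)$ and
\begin{equation}\label{eq:chain}
\Phi_i(x_{i-1},x_i)=0,\qquad i=1,\dots,k .
\end{equation}
If the links are strict, then $x_0\notin N_0^-$, $x_k\notin N_k^+$ and
$x_i\in\inte N_i$ for $0<i<k$.
\end{theorem}
\textbf{Proof:} Put
\[
\Pi=X\times N_1\times\dots\times N_{k-1}\times Y,\qquad
\Pi^\circ=X^\circ\times\inte N_1\times\dots\times\inte N_{k-1}\times Y^\circ .
\]
For $(\xi,x_1,\dots,x_{k-1},\eta)\in\Pi$ write $x_0=a(\xi)$, $x_k=b(\eta)$ and
$x_i=(p_i,q_i)$. For $t\in[0,1]$ define on $\Pi$ the map
\[
H_t=\Big(\Phi_i\big((p_{i-1},tq_{i-1}),(tp_i,q_i)\big)\Big)_{i=1,\dots,k}.
\]
We need a zero of $H_1$.

At a point outside $\Pi^\circ$ we have $|p_{i-1}|=1$ or $|q_i|=1$ for some
$i\in\{1,\dots,k\}$. Let $t<1$. In the first case the first argument of
$\Phi_i$ lies in $N_{i-1}^-$ and the second does not lie in $N_i^-$. In the
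second case the second argument lies in $N_i^+$ and the first does not lie in
$N_{i-1}^+$. By (\ref{eq:link}), $H_t\ne0$ at this point. Hence the class
$[H_t]\in H_c^*(\Pi^\circ)$ is defined and independent of $t\in[0,1)$. For
strict links the same holds for $t\in[0,1]$.

We have $H_0=(A_1\times\dots\times A_k)\circ\pi$, where the $A_i$ are the
reduced maps and $\pi=(p_0,q_1,p_1,q_2,\dots,p_{k-1},q_k)$. The map $\pi$ is
proper from $\Pi^\circ$ to a product of open balls. On that product
$[A_1\times\dots\times A_k]=w[\mathrm{Id}]$. Therefore
\begin{equation}\label{eq:class}
[H_t]=w[\pi]=\pm\,w\cdot\theta^u(a)\times\mu\times\theta^s(b),
\end{equation}
where $\mu$ generates the top cohomology of the open cell
$\inte N_1\times\dots\times\inte N_{k-1}$. The product with $\mu$ is the
suspension isomorphism, so $[H_t]\neq0$ by (\ref{eq:hyp}). Thus $H_t$ has a
zero for every $t<1$. Since $\Pi$ is compact, so has $H_1$. For strict links
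this zero lies in $\Pi^\circ$. \qed

For a horizontal disk $a$ in the sense of \cite{WZ}, the map $p\circ a$ has
degree one on $D^u$. So $\theta^u(a)$ extends by zero to a generator of
$H^u_c(\inte D^u)$, and likewise for a vertical disk. Then (\ref{eq:hyp})
reduces to $w\ne0$, and by (L1) we recover \cite[Theorem 3]{WZ}. (The end
points need not be interior, since a horizontal disk may lie in $N_0^+$.)

For sets of at most the natural dimension, (\ref{eq:hyp}) is also necessary.

\begin{prop}\label{prop:sharp}
Let $X\subset N_0$ and $Y\subset N_1$ be compact, let $m=u(N_0)+s(N_1)\ge2$,
and let $\dim(X\times Y)\le m$. If $w\cdot\theta^u(X)\times\theta^s(Y)=0$,
then some strict link from $N_0$ to $N_1$ of degree $w$ has no zero in
$X\times Y$.
\end{prop}
\textbf{Proof:} Take a map $A$ of degree $w$ on $D^{u(N_0)}\times D^{s(N_1)}$.
Define $\Phi(x,y)=A(p(x),q(y))$ on $E'=N_0^-\times N_1\cup N_0\times N_1^+$.
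By Hopf's extension theorem \cite[Ch.~VIII]{HW}, the only obstruction to
extending $\Phi$ over $X\times Y$ without zeros is
$w\cdot\theta^u(X)\times\theta^s(Y)$. After this extension, extend $\Phi$ to
$N_0\times N_1$ by Tietze's theorem. \qed

\section{Reversing symmetry and links}\label{sec:rev}

\subsection{Mirrors}

\begin{definition}
Let $N\subset\R^{2u}$ be an h-set with $u(N)=s(N)=u$. A continuous involution
$R$ of $\R^{2u}$ is an \emph{entry mirror} of $N$ if it links $N^T$ to $N$
with odd degree. It is an \emph{exit mirror} of $N$ if it links $N$ to $N^T$
with odd degree.
\end{definition}

\begin{theorem}\label{thm:mirror}
Let $k\ge0$ and let $N_0,\dots,N_k$ be joined by links $\Phi_i$ of nonzero
degrees. If $R_0$ is an entry mirror of $N_0$ and $R_1$ is an exit mirror of
$N_k$, then there are $x_i\in N_i$ satisfying (\ref{eq:chain}) with
$x_0\in\Fix(R_0)$ and $x_k\in\Fix(R_1)$.
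\end{theorem}

The degrees $w_i$ may be even. The proof rests on the following lemma, whose
proof comes afterwards.

\begin{lemma}\label{lem:smith}
Let $R$ be an entry mirror of $N$, $F=\Fix(R)$ and $X=F\cap N$. Then
$X^\circ=F\cap\inte N$. The space $H_c^*(F;\Ft)$ is one-dimensional, and it is
spanned by the extension by zero of $\theta^u(X)$, reduced modulo two.
\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{thm:mirror}:} If $k=0$, add the
identity link from $N_0$ to itself, using (L3). So let $k\ge1$. Put
$F_j=\Fix(R_j)$, $X=F_0\cap N_0$ and $Y=F_1\cap N_k$. Let
$\Theta\in H_c^m(F_0\times F_1)$ be the extension by zero of
$\theta^u(X)\times\theta^s(Y)$.

Apply Lemma~\ref{lem:smith} to $N_0$ and to $N_k^T$. By the K\"unneth formula,
$H_c^*(F_0\times F_1;\Ft)$ is one-dimensional and is spanned by $\Theta$
modulo two. In particular it vanishes in degree $m-1$. By the Bockstein
sequence, multiplication by $2$ is injective on $H_c^m(F_0\times F_1)$.

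Write $w=2^rw'$ with $w'$ odd. If $w\Theta=0$, then $w'\Theta=0$, which is
false modulo two. Hence (\ref{eq:hyp}) holds, and Theorem~\ref{thm:trans}
applies. \qed

\noindent\textbf{Proof of Lemma~\ref{lem:smith}:} Here (\ref{eq:link}) reads
\begin{equation}\label{eq:mir}
R(N^+)\cap N\subset N^- .
\end{equation}
So $F\cap N^+\subset N^-$, which gives $X^\circ=F\cap\inte N$.

Put $U=\inte N\cap R(\inte N)$, and define $\Psi=(p,\,p\circ R)$ on
$N\cap R(N)$. If $\Psi(x)=0$, then neither $x$ nor $Rx$ lies in $N^-$. By
(\ref{eq:mir}), neither lies in $N^+$. So all zeros of $\Psi$ lie in $U$.

Consider the system $p(x)=0$, $p(y)=0$, $y=Rx$ on $N\times N$. Eliminating $y$
gives $\Psi$. Eliminating $p(x)$ and $p(y)$ gives the reduced map of the link.
Hence $\deg(\Psi,U,0)$ is odd.

Let $\Gamma=\Z/2$ act on $\Sigma=\R^{2u}\cup\{\infty\}$ by $R$, and on
$V=\R^u\times\R^u$ by exchanging the factors. Then $\Psi$ is equivariant.
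Collapse the exterior of a small Euclidean ball in $V$ to a point, and send
$\Sigma\setminus U$ to that point. This gives an equivariant based map
$\hat\Psi:\Sigma\to S^V$ of $2u$-spheres, of odd degree.

We use reduced Borel cohomology $\tilde H^*_\Gamma$ with coefficients in
$\Ft$, which is a module over $H^*(B\Gamma;\Ft)=\Ft[t]$. For each of the two
spheres the Leray spectral sequence has a single row. So
$\tilde H_\Gamma^*(\Sigma)$ and $\tilde H_\Gamma^*(S^V)$ are free modules,
each on one generator of degree $2u$. These generators $\sigma$ and $\tau$
restrict to the ordinary generators. Since $\hat\Psi$ has odd degree,
$\hat\Psi^*\tau=\sigma$.

The representation $V$ is the sum of $u$ trivial and $u$ sign representations.
Hence the Thom class $\tau$ restricts on the fixed $u$-sphere of $S^V$ to
$t^u$ times the generator. On $F\cap U=X^\circ$ we have $\Psi=(p,p)$.
Consequently $\sigma$ restricts to $t^u\otimes\theta^u(X)$ in
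\[
\tilde H_\Gamma^*(F\cup\{\infty\})=\Ft[t]\otimes H_c^*(F;\Ft).
\]
The localization theorem \cite[Ch.~III]{Hs} says that, for a compact
$\Gamma$-space, restriction to the fixed set becomes an isomorphism after $t$
is inverted. So $t^u\otimes\theta^u(X)$ is a basis of
$\Ft[t,t^{-1}]\otimes H_c^*(F;\Ft)$ over $\Ft[t,t^{-1}]$. This proves the
lemma. \qed

\subsection{Which symmetric orbits are forced}

From now on the phase space is a finite disjoint union of copies of $\R^{2u}$,
as when several sections of a flow are used.

\begin{definition}
A \emph{diagram} is a finite strongly connected directed graph $G$, with at
least one edge and no multiple edges (loops are allowed), together with:
\begin{itemize}
\item an involution $v\mapsto\bar v$ of the vertices;
\item integers $w(v,v')=w(\bar v',\bar v)\ge0$, called weights, which are
positive exactly for the edges $v\to v'$.
\end{itemize}
A \emph{mirror of $G$} is a vertex with $v=\bar v$, or an edge $v\to\bar v$ of
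odd weight.

A \emph{realization} of $G$ consists of a homeomorphism $P$, a reversing
involution $S$, and pairwise disjoint h-sets $N_v$ with $u(N_v)=s(N_v)=u$,
such that
\begin{itemize}
\item $S(N_v)=N_{\bar v}$ and $S(N_v^\pm)=N_{\bar v}^\mp$;
\item for each edge $v\to v'$, the map $P$ strictly links $N_v$ to $N_{v'}$
with degree $\pm w(v,v')$.
\end{itemize}
It is of class $C^r$ if $P$ and $S$ are $C^r$ diffeomorphisms.
\end{definition}

By (L3), mirrors of $G$ give mirrors of h-sets. If $v=\bar v$, then $S$ is an
entry and an exit mirror of $N_v$. If $v\to\bar v$ has odd weight, then $SP$
is an exit mirror of $N_v$ and $PS$ is an entry mirror of $N_{\bar v}$.

Let $\omega=(v_j)_{j\in\Z}$ be a walk in $G$. An orbit \emph{follows} $\omega$
if $x_j\in N_{v_j}$ for all $j$. An integer $t$ is an \emph{axis} of $\omega$
if $\bar v_j=v_{t-j}$ for all $j$. An axis $2i$ is located at the vertex
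$v_i$, and an axis $2i+1$ at the edge $v_i\to v_{i+1}$. We call an axis
\emph{good} if it is located at a mirror of $G$. Since the $N_v$ are disjoint,
an orbit following $\omega$ can be symmetric only about axes of $\omega$.

\begin{theorem}\label{thm:which}
Fix $u\ge2$, a diagram $G$ and a walk $\omega$ in $G$.
\begin{enumerate}
\item Every realization has a symmetric orbit following $\omega$ if and only
if $\omega$ has a good axis. If moreover $\omega$ has principal period $m$,
the orbit can be chosen with principal period $m$ or $2m$.
\item Let $\omega$ have principal period $m$. Every realization has a
symmetric orbit of principal period $m$ following $\omega$ if and only if
$\omega$ has an axis and all its axes are good.
\end{enumerate}
The conditions remain necessary for $C^\infty$ realizations, and they are
sufficient also for $u=1$.
\end{theorem}

Necessity will follow from one model.

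\begin{lemma}\label{lem:model}
For $u\ge2$ every diagram has a $C^\infty$ realization on $\R^{2u}$ in which
$N_v\cap\Fix(SP)=\emptyset$ whenever $w(v,\bar v)$ is even.
\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{thm:which}:} Let $t<t'$ be good axes,
and put $i=\lceil t/2\rceil$ and $i'=\lfloor t'/2\rfloor$. Apply
Theorem~\ref{thm:mirror} to $N_{v_i},\dots,N_{v_{i'}}$. Take $R_0=S$ or $PS$
as $t$ is even or odd, and $R_1=S$ or $SP$ as $t'$ is even or odd. We obtain
an orbit which is symmetric about $t$ and $t'$, hence has period $t'-t$, and
which satisfies $x_j\in N_{v_j}$ for $i\le j\le i'$. The set of $j$ with
$x_j\in N_{v_j}$ is invariant under $j\mapsto t-j$ and $j\mapsto t'-j$. So it
is all of $\Z$.

If $\omega$ has principal period $m$ and an axis $t$, then its axes are the
numbers in $t+m\Z$, and $t$ and $t+2m$ have the same location. The principal
period of an orbit following $\omega$ is a multiple of $m$. Taking $t'=t+2m$
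in part 1 and $t'=t+m$ in part 2 proves sufficiency for periodic walks.

Now let $\omega$ be any walk with a good axis $t$. Continue
$v_i,\dots,v_{i+n}$ by a path to $\bar v_i$, where the same mirror of $G$
provides an exit mirror. Theorem~\ref{thm:mirror} gives a point of
$\Fix(R_0)\cap N_{v_i}$ which follows $\omega$ for $n$ steps. A limit point as
$n\to\infty$ has an orbit which is symmetric about $t$ and follows $\omega$.

In the realization of Lemma~\ref{lem:model}, an orbit following $\omega$ can
be symmetric only about good axes. This proves necessity in part 1. It also
does so in part 2, because an orbit of period $m$ which is symmetric about $t$
is symmetric about every element of $t+m\Z$. \qed

\noindent\textbf{Proof of Lemma~\ref{lem:model}:} Let $S(x,y)=(y,x)$ on
$\R^u\times\R^u$, and let $\Delta=\Fix(S)$. Choose disjoint translates $N_v$
of $D^u\times D^u$ with $S(N_v)=N_{\bar v}$. The numbers
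$\beta(v,v')=w(v,\bar v')$ are symmetric in $v,v'$. We first construct
pairwise disjoint smooth oriented $u$-disks $E_v$ with two properties:
\begin{itemize}
\item $S(E_v)$ meets $E_{v'}$ in exactly $\beta(v,v')$ points, which are
interior to both disks, transversal, and of one sign;
\item $E_v\cap\Delta=\emptyset$ if $\beta(v,v)$ is even.
\end{itemize}

For each unordered pair $v\ne v'$ take $\beta(v,v')$ pairs of points $z,Sz$
off $\Delta$, and assign $z$ to $v$ and $Sz$ to $v'$. Assign to each $v$ also
both points of $\lfloor\beta(v,v)/2\rfloor$ such pairs, and one point of
$\Delta$ if $\beta(v,v)$ is odd. Take all these points distinct. Centre at
each of them a small disk parallel to $\R^u\times\{0\}$, with the standard
orientation. These disks have the required crossings with their $S$-images.

Join the disks assigned to $v$ into a tree by arcs between their boundaries.
Since $1+u<2u$, arcs in general position miss $\Delta$, the disks, the other
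arcs, and the $S$-images of all disks and arcs, apart from their attaching
points. Thicken the arcs to thin bands $[0,1]\times D^{u-1}$, attached
compatibly with the orientations. This gives $E_v$ and creates no new
intersections.

Take orientation preserving embeddings of the $N_v$ onto thin disjoint tubular
neighbourhoods of the $E_v$, sending the horizontal cores onto the $E_v$. By
the disk theorem \cite{Pa} they extend to one diffeomorphism $\psi$ of
$\R^{2u}$. Put $R=\psi^{-1}S\psi$ and $P=SR$. Then $S$ reverses $P$, and
$SP=R$.

Since $S(\partial E_v)\cap E_{v'}=\emptyset$ and the neighbourhoods are thin,
we have $R(N_v^-)\cap N_{v'}=\emptyset$ for all $v,v'$. This says that $P$
strictly links $N_v$ to $N_{\bar v'}$ for all $v,v'$. The degree is, up to
sign, the intersection number of $S(E_v)$ with $E_{v'}$, which is
$\pm w(v,\bar v')$. Finally, $\Fix(R)=\psi^{-1}(\Delta)$ misses $N_v$ if
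$\beta(v,v)$ is even. \qed

\section{Infinitely many symmetric periodic orbits}\label{sec:count}

Given a realization, let $\nu(n)\in\{0,1,\dots,\infty\}$ be the number of
symmetric periodic orbits of principal period at most $n$ which follow walks
in $G$. Let $\rho$ be the spectral radius of the adjacency matrix of $G$. It
exceeds $1$ unless $G$ is a cycle.

\begin{theorem}\label{thm:count}
Fix $u\ge2$ and a diagram $G$.
\begin{enumerate}
\item If $G$ has no mirror, then $\nu\equiv0$ for some $C^\infty$ realization.
\item If $G$ has a mirror and is not a cycle, then every realization has
\[
\liminf_{n\to\infty}\frac1n\log\nu(n)\ge\frac12\log\rho>0 .
\]
\item If $G$ is a cycle, then some bi-Lipschitz realization has exactly one
orbit following a walk in $G$. It can be taken $C^\infty$ if all weights are
$1$.
\item If $G$ is a cycle with a mirror and some weight exceeds $1$, then every
$C^1$ realization has
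\[
\liminf_{n\to\infty}\frac{\nu(n)\log n}{n}>0
\quad\text{and}\quad
\limsup_{n\to\infty}\frac{\nu(n)}{n}>0 .
\]
\end{enumerate}
Thus $G$ forces infinitely many symmetric periodic orbits for homeomorphisms
iff it has a mirror and is not a cycle. It forces them for $C^1$
diffeomorphisms iff it has a mirror and the matrix of weights has spectral
radius greater than $1$.
\end{theorem}

Part 4 needs a local result, proved at the end of the section.

\begin{lemma}\label{lem:local}
Let $R$ be a $C^1$ involution and $T$ a $C^1$ diffeomorphism near
$0\in\R^{2u}$, both fixing $0$, with $RTR=T^{-1}$. Suppose that all the
manifolds $F_j=\Fix(RT^j)$ have dimension $u$, and that $0$ is isolated in
$F_0\cap F_j$ for every $j\ge1$. Let $\iota_j$ be the absolute value of the
intersection number of $F_0$ and $F_j$ at $0$.

Then $\iota_j=\iota_{j'}$, where $j'$ is the least common multiple of the
orders of those eigenvalues of $DT(0)$ which are $j$-th roots of unity
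($j'=1$ if there are none). In particular $\iota_j$ takes at most $4^u$
values.
\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{thm:count}:} Part 1 follows from
Lemma~\ref{lem:model}.

In parts 2 and 4 let the mirror be the vertex $v_*$, or the edge
$\bar v_*\to v_*$. Accordingly put $R=S$ or $R=PS$. Let $F$ be the fixed set
of $R$ in the copy of $\R^{2u}$ containing $N_{v_*}$. An orbit has at most two
points in $F$: if $x\in F$, then $P^jx\in F$ iff $P^{2j}x=x$.

\emph{Part 2.} As in the proof of Theorem~\ref{thm:which}, each walk of length
$k\ge1$ from $v_*$ to $\bar v_*$ is followed by a symmetric periodic point in
$F$ of period at most $2k+2$. Different walks of length $k$ give different
points. By the Perron--Frobenius theorem, the number of these walks is at
least a constant times $\rho^k$ along an arithmetic progression of $k$. Since
$\nu$ is nondecreasing, part 2 follows.

\emph{Part 3.} We use a reversible version of the cone example of \cite{SS}.
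Label the vertices by $\Z/m$ so that the edges are $v\to v+1$. Then
$\bar v=t-v$ for some $t$. For each $d\ge1$ fix a smooth map $g_d$ of degree
$d$ of the Euclidean sphere $S^{u-1}$, with $g_1=\mathrm{Id}$. Put
$\phi_v(x)=3|x|\,g_{w(v,v+1)}(x/|x|)$ and $\phi_v(0)=0$. These maps are
Lipschitz, and $\phi_v=\phi_{t-v-1}$. On $\Z/m\times\R^u\times\R^u$ define
\[
P(v,x,y)=(v+1,\,\phi_v(x)-y,\,x),\qquad S(v,x,y)=(t-v,\,y,\,x).
\]
Then $SPS=P^{-1}$. By Lemma~\ref{lem:box}, the sets
$N_v=\{v\}\times D^u\times D^u$ realize $G$. Along any orbit
$3|x_j|\le|x_{j-1}|+|x_{j+1}|$, so the only bounded orbit is $x_j\equiv0$. If
all weights are $1$, then $P$ is linear on each copy.

\emph{Part 4.} Let $m$ be the length of the cycle, let $W\ge2$ be the product
of its weights, and put $Q=P^m$. Let $Z_k$ be the set of points
$x\in F\cap N_{v_*}$ whose orbit follows the cycle and which satisfy
$Q^kx\in F$, that is, $Q^{2k}x=x$. If some $Z_k$ is infinite we are done, so
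assume that all are finite. For $x\in\bigcup_kZ_k$ let $e(x)$ be the least $k$
with $x\in Z_k$. Then $x\in Z_k$ iff $e(x)$ divides $k$.

By strictness, the orbit of $x\in Z_k$ lies in the interiors of the h-sets. So
nearby points of $F\cap Q^{-k}F$ belong to $Z_k$, and $x$ is isolated in
$F\cap Q^{-k}F$.

The fixed set of a $C^1$ involution is a disjoint union of closed $C^1$
submanifolds. By Lemma~\ref{lem:smith} and Poincar\'e duality, $F$ is
connected, has dimension $u$, and satisfies $H_1(F;\Ft)=0$. Hence $F$ is
orientable. Let $\iota_k(x)$ be the absolute value of the intersection number
of $F$ and $Q^{-k}F$ at $x\in Z_k$.

For $k\ge2$ consider the walk from $v_*$ to $\bar v_*$ of length $km$ in the
vertex case, and of length $km-1$ in the edge case. The fixed set of the exit
mirror is $F$ or $P^{-1}F$ respectively. The solutions of (\ref{eq:chain})
with ends in the two fixed sets correspond to the points of $Z_k$.

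Here $\Pi^\circ$ is an orientable manifold. By Lemma~\ref{lem:smith} the two
end classes evaluate to odd integers, and these do not depend on $k$. So by
(\ref{eq:class}) the map $H_1$ has degree $\pm cW^k$, where $c\ne0$ is a
rational number independent of $k$. Eliminating the intermediate points shows
that the local degree at $x\in Z_k$ is $\pm\iota_k(x)$. Hence, for suitable
signs,
\begin{equation}\label{eq:sum}
cW^k=\sum_{x:\ e(x)\mid k}\pm\,\iota_k(x),\qquad k\ge2 .
\end{equation}

Apply Lemma~\ref{lem:local} at $x$ with $T=Q^{2e(x)}$. Then
$F_j=Q^{-je(x)}F$. So for each $x$ the numbers $\iota_k(x)$ take at most
$C=4^u$ values.

Now add the equations (\ref{eq:sum}) over the indices in a set
$J\subset\{2,\dots,k\}$. Since $W\ge2$, the $2^{k-1}$ sets $J$ give different
left sides. The right side is an integer combination of at most $C$ fixed
numbers for each $x$ with $e(x)\le k$. The coefficients belonging to $x$ have
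absolute value at most $k/e(x)$, so each takes at most $3k/e(x)$ values.
Therefore
\[
2^{k-1}\le\prod_{x:\ e(x)\le k}\big(3k/e(x)\big)^C .
\]
With $z(r)=\#\{x: e(x)\le r\}$, taking logarithms gives
\[
(k-1)\log2\ \le\ C\Big(z(k)\log3+\int_1^k\frac{z(r)}{r}\,dr\Big)
\ \le\ C\,z(k)\log(3k).
\]
The first inequality excludes $z(r)=o(r)$. The second gives
$z(k)\ge\mathrm{const}\cdot k/\log k$. Since $z(k)\le2\nu(2mk)$, part 4
follows. \qed

\noindent\textbf{Proof of Lemma~\ref{lem:local}:} Put $\ell=j/j'$ and replace
$T$ by $T^{j'}$. We must then show that $\iota_\ell=\iota_1$. By the choice of
$j'$, no eigenvalue $\lambda\neq1$ of $L=DT(0)$ satisfies $\lambda^\ell=1$. So
\[
K=I+L^{-1}+\dots+L^{-(\ell-1)}
\]
is invertible.

Let $R_i=RT^i$, which is an involution, and let $\delta_i(y)=R_iy-y$. The map
$\pi_i=\frac12(I-DR_i(0))$ is a projection onto the $(-1)$-eigenspace $V_i$ of
$DR_i(0)$, and $\dim V_i=u$. Since $R_i$ is $C^1$, as $y\to0$ we have
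\[
-\delta_i(y)=R_i(R_iy)-R_i(y)=DR_i(0)\delta_i(y)+o(|\delta_i(y)|).
\]
That is,
\begin{equation}\label{eq:delta}
\delta_i=\pi_i\delta_i+o(|\delta_i|).
\end{equation}
So near $0$ the manifold $F_i$ is the zero set of $\pi_i\delta_i$. This map is
a submersion into $V_i$, because its derivative at $0$ is $-2\pi_i$. Hence
$\iota_i$ is the absolute value of the local degree of
$\pi_i\delta_i:F_0\to V_i$.

For $y\in F_0$ we have $R_iy=T^{-i}y$. Therefore, on $F_0$,
\begin{equation}\label{eq:K}
\delta_\ell(y)=\sum_{i=0}^{\ell-1}\big(T^{-i}(T^{-1}y)-T^{-i}y\big)
=K\delta_1(y)+o(|\delta_1(y)|).
\end{equation}
Write $r=DR(0)$, so that $rL=L^{-1}r$. If $\xi\in V_1$, then $rL\xi=-\xi$, and
\[
rL^\ell K\xi=r\sum_{i=1}^{\ell}L^i\xi=\sum_{i=1}^{\ell}L^{-(i-1)}rL\xi=-K\xi .
\]
Thus $K$ maps $V_1$ isomorphically onto $V_\ell$. By (\ref{eq:delta}) and
(\ref{eq:K}),
\[
\pi_\ell\delta_\ell=K\pi_1\delta_1+o(|\pi_1\delta_1|)\qquad\text{on }F_0 .
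\]
So the linear homotopy between $\pi_\ell\delta_\ell$ and $K\pi_1\delta_1$ has
no zeros in a punctured neighbourhood of $0$ in $F_0$. Hence
$\iota_\ell=\iota_1$. \qed

For instance, let $\phi:\R^u\to\R^u$ be $C^1$, with $|\phi|>2r$ on the sphere
$|x|=r$, and let its degree on the ball $|x|\le r$ be at least two in absolute
value. By Lemma~\ref{lem:box} and part 4, the map
$(x,y)\mapsto(\phi(x)-y,x)$ has infinitely many symmetric periodic orbits in
$\{|x|,|y|\le r\}$. The example in part 3 shows that this fails for Lipschitz
$\phi$.

\begin{rem}\label{rem:open}
If all the intersections in (\ref{eq:sum}) are transversal, then
$\#Z_k\ge|c|W^k$. We have neither proved nor disproved this exponential rate
for general $C^1$ realizations. Applied to $P=g\times g^{-1}$, with $S$
exchanging the factors, it would give Shub's growth rate inequality for every
$C^1$ diffeomorphism $g$ which strictly links an h-set to itself. For that
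problem and recent partial results see \cite{HMS}.
\end{rem}

\section{A four-dimensional reversible example}\label{sec:ex}

The map studied in \cite{WZ} is $P(x,y)=(\phi(x)-y,x)$ on $\R^2\times\R^2$,
with $S(x,y)=(y,x)$ and
\[
\phi(x_1,x_2)=\big(g(x_1)-x_2,\ g(x_2)+x_1\big),\qquad g(t)=t(1-t)+4 .
\]
A computation with about $2\cdot10^8$ boxes shows there that $P$ has
infinitely many symmetric periodic orbits, and that $P^7$ has symbolic
dynamics on two symbols. The resulting entropy bound is
$\frac17\log2\approx0.099$.

\begin{theorem}
Let $\gamma=(1+\sqrt5)/2$. The map $P$ has a symmetric periodic orbit of every
principal period $n\ge3$. The number of its symmetric periodic orbits of
period at most $n$ is at least $\gamma^{n/2-o(n)}$. It has a compact invariant
set with topological entropy at least $\log\gamma\approx0.481$.
\end{theorem}
\textbf{Proof:} Put
\[
B_0=[-3.3,-0.5]\times[-3.5,-1],\qquad B_1=[1.5,4.3]\times[-3.5,-1].
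\]
Unless $b=c=1$, the set $B_b+B_c$ lies in $[-6.6,3.8]\times[-7,-2]$. On the
sides of $B_0$ and $B_1$ we have
\[
\begin{array}{lll}
x_1\in\{-3.3,\,4.3\}: & g(x_1)=-10.19, & \phi_1\le-6.69,\\
x_1\in\{-0.5,\,1.5\}: & g(x_1)=3.25, & \phi_1\ge4.25,\\
x_2=-3.5: & g(x_2)=-11.75, & \phi_2\le-7.45,\\
x_2=-1: & g(x_2)=2, & \phi_2\ge-1.3 .
\end{array}
\]
So $\phi(\partial B_a)$ misses $B_b+B_c$. For $z\in B_b+B_c$ the $i$-th
component of $\phi-z$ has opposite signs on the two sides of $B_a$ on which
$x_i$ is constant. Hence $\deg(\phi,B_a,z)=\pm1$.

By Lemma~\ref{lem:box}, the four sets $N_{ab}$ realize the diagram with
$\overline{ab}=ba$ and with edges $ab\to ca$ of weight $1$ for
$(b,c)\ne(1,1)$. Its walks correspond to binary sequences with no two ones at
distance two. The characteristic polynomial of its adjacency matrix is
$(\lambda^2+1)(\lambda^2-\lambda-1)$, so $\rho=\gamma$. Every axis is good.

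For $n\ge3$ the periodic sequence with block $10^{n-1}$ is admissible and has
an axis. So Theorem~\ref{thm:which} gives the first claim, and
Theorem~\ref{thm:count} gives the second. By Theorem~\ref{thm:trans}, with the
cores as ends, and by compactness, every walk is followed by an orbit. As the
$N_{ab}$ are disjoint, the set of these orbits has the subshift as a factor.
This gives the third claim. \qed

\begin{thebibliography}{DSZ}

\bibitem[A]{A} V.~I. Arnold, On the arrangement of ovals of real plane
algebraic curves, involutions of four-dimensional smooth manifolds, and the
arithmetic of integral quadratic forms, \emph{Funct. Anal. Appl.} 5 (1971),
169--176.

\bibitem[AA]{AA} S. Aubry, G. Abramovici, Chaotic trajectories in the standard
map. The concept of anti-integrability, \emph{Physica D} 43 (1990), 199--219.

\bibitem[BB]{BB} I.~K. Babenko, S.~A. Bogatyi, The behavior of the index of
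periodic points under iterations of a mapping, \emph{Math. USSR Izv.} 38
(1992), 1--26.

\bibitem[Bi]{Bi} R.~H. Bing, The cartesian product of a certain nonmanifold
and a line is $E^4$, \emph{Ann. of Math.} 70 (1959), 399--412.

\bibitem[Br]{Br} G.~E. Bredon, \emph{Introduction to Compact Transformation
Groups}, Academic Press, 1972.

\bibitem[D]{D} R.~L. Devaney, Reversible diffeomorphisms and flows,
\emph{Trans. Amer. Math. Soc.} 218 (1976), 89--113.

\bibitem[DF]{DF} R. Dujardin, C. Favre, The dynamical Manin--Mumford problem
for plane polynomial automorphisms, arXiv:1405.1377.

\bibitem[DSZ]{DSZ} A. Delshams, A. Simon, P. Zgliczy\'nski, Shadowing of
non-transversal heteroclinic chains, arXiv:1701.08193.

\bibitem[DV]{DV} R. DeVogelaere, On the structure of symmetric periodic
solutions of conservative systems, with applications, in \emph{Contributions
to the Theory of Nonlinear Oscillations IV}, Princeton, 1958, 53--84.

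\bibitem[E]{E} R. Easton, Isolating blocks and symbolic dynamics,
\emph{J. Differential Equations} 17 (1975), 96--118.

\bibitem[FH]{FH} B. Fiedler, S. Heinze, Homotopy invariants of time reversible
periodic orbits I. Theory, \emph{J. Differential Equations} 126 (1996),
184--203.

\bibitem[HMS]{HMS} L. Hern\'andez-Corbato, A. Moreno-Becerra,
J.~J. S\'anchez-Gabites, Growth rate of periodic points on closed foliated
surfaces, arXiv:2611.35312.

\bibitem[Hs]{Hs} W.-Y. Hsiang, \emph{Cohomology Theory of Topological
Transformation Groups}, Springer, 1975.

\bibitem[HW]{HW} W. Hurewicz, H. Wallman, \emph{Dimension Theory}, Princeton,
1941.

\bibitem[K]{K} J. Kang, On reversible maps and symmetric periodic points,
arXiv:1410.3997.

\bibitem[Pa]{Pa} R.~S. Palais, Extending diffeomorphisms, \emph{Proc. Amer.
Math. Soc.} 11 (1960), 274--277.

\bibitem[Po]{Po} A.~V. Pokrovskii, Topological shadowing and
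split-hyperbolicity, \emph{Funct. Differ. Equ.} 4 (1997), 335--360.

\bibitem[SS]{SS} M. Shub, D. Sullivan, A remark on the Lefschetz fixed point
formula for differentiable maps, \emph{Topology} 13 (1974), 189--191.

\bibitem[W]{W} D. Wilczak, Chaos in the Kuramoto--Sivashinsky equations: a
computer-assisted proof, \emph{J. Differential Equations} 194 (2003),
433--459.

\bibitem[WZ]{WZ} D. Wilczak, P. Zgliczy\'nski, Topological method for
symmetric periodic orbits for maps with a reversing symmetry,
arXiv:math/0401145.

\bibitem[ZG]{ZG} P. Zgliczy\'nski, M. Gidea, Covering relations for
multidimensional dynamical systems, \emph{J. Differential Equations} 202
(2004), 32--58.

\end{thebibliography}
\end{document}
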